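\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Dimers with layered disorder: a short proof]
{Dimers with layered disorder: a short proof of the essential singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moulard and Toninelli proved that layered quenched disorder gives the free
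energy of the square-grid dimer model an essential singularity at zero magnetic
field: $F(H)-F(0)=\exp(-(1+o(1))\sigma^2/H)$, where $\sigma^2$ is the variance
of the logarithm of the vertical weights. Their proof imports the asymptotics of
a Lyapunov exponent from work on the random field Ising chain. We give a short,
self-contained proof in which this input is replaced by an exact identity,
obtained by squaring the logarithm of a stationary recursion. A few more lines
show that $F(H)-F(0)$ is of order $H^2e^{-\sigma^2/H}$, without assuming that
the disorder has a density.
\end{abstract}

\maketitle

\noindent{\it Key words and phrases.}
Dimer model; layered disorder; essential singularity; Lyapunov exponent;
monomer-dimer chain.

\section{Introduction}

Quenched randomness, however weak, may change the nature of a phase transition.
It rounds first-order transitions in two dimensions \cite{AW}, it smooths the
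depinning transition of a polymer \cite{GT}, and McCoy and Wu predicted that
layered random couplings make the transition of the planar Ising model one of
infinite order \cite{MW}.

For the dimer model on $\Z^2$, Moulard and Toninelli \cite{MT} found that
layered disorder even creates an infinite-order transition, at a point where the
homogeneous free energy is analytic. This is the first main theorem of
\cite{MT}, restated below as Theorem \ref{th:F}, and our purpose is to give an
elementary proof of it. Their further results, on correlations, on the phase
boundaries and on the second magnetic field, are not treated here.

The proof in \cite{MT} has two parts. The free energy is first written as an
integral of a Lyapunov exponent $\ell(\eps)$, whose regularity is obtained from
hyperbolic contraction and complex analysis (tools that also serve the other
results of that paper). The main difficulty is the second part, the estimate
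\begin{equation}\label{eq:asymp}
 \ell(\eps)\sim\frac{\sigma^2}{\log(1/\eps)},\qquad \eps\searrow0 .
\end{equation}
It is deduced in \cite{MT} from the corresponding result for the random field
Ising chain, a problem that goes back to Derrida and Hilhorst \cite{DH}. We know
of four routes to that result. Giacomin and Greenblatt \cite{GG}, and then
Collin, Giacomin, Greenblatt and Hu \cite{CGGH}, approximate the invariant
measure of the projective Markov chain by means of a null recurrent chain; an
appendix of \cite{CGGH} reduces the resulting constant to the variance. Collin
\cite{C1} compares the chain with an exactly solvable continuum model, through
coarse-graining and a quantitative central limit theorem. In \cite{C2} he
analyzes instead the ground state, through the extrema of a random walk. De Moor,
Sadel and Schulz-Baldes \cite{DSS} determine the shape of the invariant measure
by renewal theory and optional stopping, and integrate against it after adding a
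coboundary to the integrand. These works also give information that we do not
seek, such as higher-order terms.

Our proof never determines the invariant measure. It uses only that two moments
are conserved by the dynamics. This produces a bounded random variable $\eta>0$
such that, with $w_1$ the horizontal weight,
\[
 \ell(\eps)=\E[\eta],\qquad
 \sigma^2=\E\Big[\eta\log\frac{2\sinh\eta}{\eps w_1}\Big].
\]
The boundedness of $\eta$ gives one half of \eqref{eq:asymp}, and Jensen's
inequality gives the other. The resulting bounds hold for every $\eps\in(0,2]$
and come already solved for $\eps$, so that no continuity or strict monotonicity
of $\ell$ is needed. Apart from textbook facts, we quote only Kasteleyn's formula
and Kingman's subadditive ergodic theorem.

Several ingredients are borrowed. The recursion that we use goes back to Dyson
\cite{Dyson}, and its reading as a random walk between barriers is found in
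\cite{ER,GG}. Squaring a stationary recursion is Kingman's device for the
single-server queue \cite{King62}; see \cite{AP,AA} for processes with two
reflecting barriers. Power moments of the invariant measure, which appear in
Section \ref{sec:sharp}, were used by Havret \cite{Havret} for non-centered
disorder. The Fourier reduction of Section \ref{sec:Kast} and the final
integration follow \cite{MT}, shortened by positivity. Our contribution is the
identity above and its use, which we have not found in the literature.

\subsection{The model and the free energy}

For $L,N\ge2$, consider the nearest-neighbour graph on the torus
$(\Z/2L\Z)\times(\Z/2N\Z)$, with coordinates $1\le x\le 2L$ and $-N<y\le N$.
Call $(x,y)$ black when $x+y$ is odd, and white otherwise. Let
$(w_1(y),w_2(y))_{y\in\Z}$ be independent copies of a pair $(w_1,w_2)$ of
positive random variables.

\begin{definition}
Let $H\in\R$. Horizontal edges in row $y$ have weight $w_1(y)$. The edge from
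$(x,y)$ to $(x,y+1)$ has weight $w_2(y)e^{H}$ if $(x,y)$ is black, and
$w_2(y)e^{-H}$ if it is white. The partition function $Z_{L,N}$ is the sum, over
all perfect matchings, of the product of the weights of their edges.
\end{definition}

In the notation of \cite{MT}, this is the model with $H_1=H$ and $H_2=0$.

\begin{Assumption}\label{ass}
There is $A>1$ such that $w_1,w_2\in[1/A,A]$ almost surely. Moreover
$\E[\log w_2]=0$ and $\sigma^2:=\mathrm{Var}(\log w_2)>0$.
\end{Assumption}

This assumption is in force throughout. It is the one of \cite{MT}, except that
$w_1$ and $w_2$ need not be independent. The centering is only a normalization,
since rescaling all weights adds a constant to the free energy
\begin{equation}\label{eq:Fdef}
 F(H):=\lim_{L\to\infty}\lim_{N\to\infty}\frac1{4LN}\log Z_{L,N}.
\end{equation}

This limit is governed by a one-dimensional monomer-dimer model. Given
$\eps\ge0$, assign to a matching $\mathfrak m$ (not necessarily perfect) of an
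interval $I\subset\Z$ the weight
\begin{equation}\label{eq:md}
 \prod_{\{y,y+1\}\in\mathfrak m}w_2(y)^2
 \prod_{y\text{ not covered by }\mathfrak m}\eps\,w_1(y).
\end{equation}
Let $Q_I$ be the sum of these weights, with $Q_\emptyset=1$, and set
\begin{equation}\label{eq:ell}
 \ell(\eps):=\lim_{n\to\infty}\frac1n\,\E[\log Q_{[1,n]}]\quad\text{for }\eps>0,
 \qquad \ell(0):=0 .
\end{equation}
The limit exists by Lemma \ref{lem:limit}. Note that $Q_{[1,n]}$ is the top-left
entry of the product of the matrices
$\left(\begin{smallmatrix}\eps w_1(y)&w_2(y)^2\\1&0\end{smallmatrix}\right)$,
$1\le y\le n$. Thus $\ell(2\sin\theta)$ is the Lyapunov exponent called
$\mathcal L(\theta)$ in \cite{MT}, although we shall not use this. The following
formula of \cite{MT} is proved again in Section \ref{sec:Kast}.

\begin{proposition}\label{p:F}
The inner limit in \eqref{eq:Fdef} holds almost surely and in $\mathbb L^1$, and
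is not random. The outer limit exists, and
\begin{equation}\label{eq:Fformula}
 F(H)=\frac1\pi\int_0^{\pi/2}\max\big(\ell(2\sin\theta),|H|\big)\,\dd\theta .
\end{equation}
\end{proposition}

\subsection{The infinite-order phase transition}

\begin{theorem}[Moulard--Toninelli]\label{th:F}
Under Assumption \ref{ass}, as $H\searrow0$,
\[
 F(H)-F(0)=\exp\Big(-(1+o(1))\,\frac{\mathrm{Var}(\log w_2)}{H}\Big).
\]
\end{theorem}

The proof is complete at the end of Section \ref{sec:main}. One further moment
estimate, in Section \ref{sec:sharp}, identifies the order of the prefactor.

\begin{theorem}\label{th:sharp}
Under Assumption \ref{ass}, there are $c,C\in(0,\infty)$, depending on the law
of the weights, such that for all small enough $H>0$
\[
 c\,H^2e^{-\sigma^2/H}\le F(H)-F(0)\le C\,H^2e^{-\sigma^2/H}.
\]
\end{theorem}

\begin{remark}
A remark in the July 2025 preprint \cite{MT} states such a two-sided bound when
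$\log w_2$ has a density, with prefactor $H$ in place of $H^2$. The correct
power is $2$, and it comes from the integral \eqref{eq:Hopital}. This has no
bearing on Theorem \ref{th:F}.
\end{remark}

\section{Properties of $\eps\mapsto\ell(\eps)$}

\subsection{Existence of the limit}

We recall Kingman's theorem \cite{King68}. Let $T$ be an ergodic,
probability-preserving map, and let $(g_n)$ be integrable, with
$g_{k+n}\ge g_k+g_n\circ T^k$ and $\sup_n\E[g_n]/n<\infty$. Then $g_n/n$
converges almost surely and in $\mathbb L^1$ to a constant.

Let $P_N(\eps)$ be the sum of the weights \eqref{eq:md} over all matchings of
the cycle $\Z/2N\Z=\{-N+1,\dots,N\}$.

\begin{lemma}\label{lem:limit}
The limit \eqref{eq:ell} exists and is finite. For each $\eps\ge0$, almost
surely $\frac1{2N}\log P_N(\eps)\to\ell(\eps)$. The function $\ell$ is
non-decreasing, hence non-negative.
\end{lemma}

\begin{proof}
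Let $\eps>0$. Forbidding the edge $\{k,k+1\}$ shows that
$Q_{[1,k+n]}\ge Q_{[1,k]}Q_{[k+1,k+n]}$, and $\frac1n|\log Q_{[1,n]}|$ is bounded
by a constant. By Kingman's theorem, $\frac1n\log Q_{[1,n]}$ converges almost
surely and in $\mathbb L^1$ to a constant, which is $\ell(\eps)$. The same holds
for $Q_{[-n+1,0]}$, by using the inverse shift. Replacing a dimer by two monomers
divides the weight by at most $A^4\eps^{-2}$. Cutting the cycle at two edges
therefore gives
\[
 1\le\frac{P_N(\eps)}{Q_{[-N+1,0]}\,Q_{[1,N]}}\le(1+A^4\eps^{-2})^2,
\]
and the convergence follows. For $\eps=0$ only the two perfect matchings of the
cycle contribute, and each has weight $e^{o(N)}$ by the law of large numbers.
Finally, $P_N(\eps)$ is non-decreasing in $\eps$.
\end{proof}

\subsection{A stationary recursion and its first two moments}

In this subsection $\eps\in(0,2]$ is fixed, and we write $\ell=\ell(\eps)$.

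\begin{lemma}\label{lem:stat}
There is a random variable $R$ with values in $J:=[\eps/A,\,5A^3/\eps]$,
independent of $(w_1,w_2)$, such that $\E[\log R]=\ell$ and
\[
 R':=\eps w_1+\frac{w_2^2}{R}\quad\text{has the same law as }R .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the Markov kernel of the random map $r\mapsto\eps w_1+w_2^2/r$.
This map sends $J$ into itself, because $\eps A+A^3/\eps\le5A^3/\eps$. Let
$\mu_n$ be the law of $Q_{[1,n]}/Q_{[2,n]}$; in particular $\mu_1$, the law of
$\eps w_1$, is carried by $J$. According to whether site $1$ is covered or not,
\[
 Q_{[1,n+1]}=\eps w_1(1)\,Q_{[2,n+1]}+w_2(1)^2\,Q_{[3,n+1]} .
\]
Dividing by $Q_{[2,n+1]}$ shows that $\mu_{n+1}=\mu_n\Pi$. As $J$ is compact, the
averages $\bar\mu_n:=\frac1n\sum_{k=1}^n\mu_k$ have a weak limit point $\mu$.
Since $\bar\mu_n\Pi-\bar\mu_n=(\mu_{n+1}-\mu_1)/n$ and $\Pi$ preserves continuous
functions, $\mu\Pi=\mu$. Moreover
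$\int\log r\,\mu_k(\dd r)=\E[\log Q_{[1,k]}]-\E[\log Q_{[1,k-1]}]$, so that
$\int\log r\,\bar\mu_n(\dd r)=\frac1n\E[\log Q_{[1,n]}]\to\ell$. Take $R$ with
law $\mu$.
\end{proof}

Define
\begin{equation}\label{eq:eta}
 S:=\frac{w_2^2}{R}=R'-\eps w_1,\qquad \eta:=\frac12\log\frac{R'}{S}>0 .
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:key}
 \ell=\E[\eta],\qquad
 \sigma^2=\E\Big[\eta\log\frac{2\sinh\eta}{\eps w_1}\Big].
\end{equation}
\end{lemma}

\begin{proof}
All variables below are bounded. We have $\log S=2\log w_2-\log R$, where
$\log w_2$ is centered and independent of $R$, and $R$ has the law of $R'$. Hence
\[
 \E[\log S]=-\E[\log R']=-\ell,\qquad
 \E[(\log S)^2]=4\sigma^2+\E[(\log R')^2].
\]
The first equality gives $\E[\eta]=\ell$. In the second, factor the difference of
squares:
\[
 4\sigma^2=\E\big[(\log S-\log R')(\log S+\log R')\big]
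 =4\,\E\Big[\eta\log\frac1{\sqrt{SR'}}\Big].
\]
It remains to note that $\eps w_1=R'-S=\sqrt{SR'}\,(e^\eta-e^{-\eta})$.
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $B:=5A^5$. For every $\eps\in(0,2]$ we have $\ell=\ell(\eps)>0$ and
\begin{equation}\label{eq:bounds}
 \frac{2\ell}{A}\,e^{-\sigma^2/\ell}\;\le\;\eps\;\le\;B\,e^{-\sigma^2/\ell}.
\end{equation}
\end{corollary}

\begin{proof}
First, $\ell=\E[\eta]>0$. Next, by \eqref{eq:eta} and since $R\in J$,
\begin{equation}\label{eq:chain}
 \frac{2\eta}{A}\le\frac{2\sinh\eta}{w_1}\le\frac{e^{2\eta}-1}{w_1}
 =\frac{\eps}{S}=\frac{\eps R}{w_2^2}\le B .
\end{equation}
Insert this in \eqref{eq:key} and apply Jensen's inequality to the convex
function $t\mapsto t\log t$:
\begin{equation}\label{eq:Jensen}
 \ell\log\frac{2\ell}{A\eps}\le\E\Big[\eta\log\frac{2\eta}{A\eps}\Big]
 \le\sigma^2\le\ell\log\frac B\eps .
\end{equation}
Dividing by $\ell$ and exponentiating gives \eqref{eq:bounds}.
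\end{proof}

\begin{remark}
The identities have a simple meaning. Up to a change of sign at each step,
$\log R$ moves like a centered random walk between two soft barriers located near
$\pm\log(1/\eps)$, and $2\eta$ is the push received from a barrier. The mean push
is $2\ell$. In equilibrium, the pushes must remove from $\E[(\log R)^2]$ the
amount $4\sigma^2$ that the disorder adds at each step.
\end{remark}

\section{Kasteleyn theory}\label{sec:Kast}

Give the horizontal edges of row $y$ the sign $(-1)^y$, and the vertical edges
the sign $+1$, so that every face has exactly one negative edge. For
$\tau=(\tau_1,\tau_2)\in\{0,1\}^2$, multiply further by $(-1)^{\tau_1}$ the edges
between columns $2L$ and $1$, and by $(-1)^{\tau_2}$ the edges between rows $N$
and $-N+1$. Let $K_\tau$ be the resulting signed and weighted adjacency matrix,
with rows indexed by white vertices and columns by black ones. Kasteleyn's
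formula for the torus (\cite{Kast}, see also \cite[Sec.~3]{KOS}) states that
$Z_{L,N}=\frac12\sum_\tau c_\tau\det K_\tau$ for suitable signs
$c_\tau\in\{-1,1\}$. Each $\det K_\tau$ is a signed sum of the weights of the
perfect matchings, so
\begin{equation}\label{eq:Kast}
 \max_\tau|\det K_\tau|\le Z_{L,N}\le2\max_\tau|\det K_\tau| .
\end{equation}

\begin{lemma}\label{lem:det}
Let $\Theta_{\tau_1}:=\{\frac\pi L(j+\frac{\tau_1}2):0\le j<L\}$ and
$W_N:=\prod_{-N<y\le N}w_2(y)$. Then
\begin{equation}\label{eq:det}
 \max_{\tau_2}|\det K_\tau|
 =\prod_{\theta\in\Theta_{\tau_1}}\Big(P_N(2|\cos\theta|)+2W_N\cosh(2NH)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The functions $L^{-1/2}e^{\mathrm i\theta x}\mathbf 1_{y=y_0}$, with
$\theta\in\Theta_{\tau_1}$ and $-N<y_0\le N$, restrict to an orthonormal basis on
each of the two color classes. Since $e^{2\mathrm iL\theta}=(-1)^{\tau_1}$, the
matrix $K_\tau$ is block diagonal in these bases, with one block $K^\theta$ for
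each $\theta$. The block is indexed by $y\in\Z/2N\Z$, and its entries are zero
except for
\begin{gather*}
 K^\theta(y,y)=2(-1)^yw_1(y)\cos\theta,\\
 K^\theta(y,y+1)=s_y\,w_2(y)e^{-H},\qquad K^\theta(y+1,y)=s_y\,w_2(y)e^{H},
\end{gather*}
where $s_N=(-1)^{\tau_2}$ and $s_y=1$ otherwise.

A permutation contributing to $\det K^\theta$ is either one of the two rotations
$y\mapsto y\pm1$, or a product of disjoint transpositions of neighbours, that is,
a matching of the cycle. The rotations contribute
$-(-1)^{\tau_2}W_Ne^{\mp2NH}$. A matching with $k$ edges has signature $(-1)^k$,
and leaves $N-k$ odd and $N-k$ even sites uncovered. It therefore contributes
$(-1)^k(-1)^{N-k}$ times its weight \eqref{eq:md} with $\eps=2|\cos\theta|$. Thus
\[
 \det K^\theta=(-1)^NP_N(2|\cos\theta|)-(-1)^{\tau_2}\,2W_N\cosh(2NH).
\]
For one value of $\tau_2$ the two terms have the same sign for all $\theta$, and
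this value maximizes $|\det K_\tau|=\prod_\theta|\det K^\theta|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:F}]
Almost surely $W_N=e^{o(N)}$, by the law of large numbers. The two terms in each
factor of \eqref{eq:det} are positive, so \eqref{eq:Kast} and Lemma
\ref{lem:limit} give, almost surely,
\[
 \lim_{N\to\infty}\frac1{4LN}\log Z_{L,N}
 =\max_{\tau_1}\frac1{2L}\sum_{\theta\in\Theta_{\tau_1}}
 \max\big(\ell(2|\cos\theta|),|H|\big).
\]
The convergence also holds in $\mathbb L^1$, because $\frac1{4LN}|\log Z_{L,N}|$
is bounded by a constant. As a function of $\theta$, the summand is bounded, and
monotone on each half of $[0,\pi]$. It is therefore Riemann integrable, and as
$L\to\infty$ both Riemann sums converge to
$\frac1{2\pi}\int_0^\pi\max(\ell(2|\cos\theta|),|H|)\,\dd\theta$, which equals
\eqref{eq:Fformula}.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th:F}}\label{sec:main}

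Let $m(h)$ be the Lebesgue measure of
$\{\theta\in(0,\pi/2]:\ell(2\sin\theta)<h\}$. By \eqref{eq:Fformula}, $\ell\ge0$
and Fubini's theorem, for $H>0$,
\begin{equation}\label{eq:layer}
 F(H)-F(0)=\frac1\pi\int_0^{\pi/2}\big(H-\ell(2\sin\theta)\big)_+\,\dd\theta
 =\frac1\pi\int_0^Hm(h)\,\dd h .
\end{equation}
We apply \eqref{eq:bounds} with $\eps=2\sin\theta\in[\theta,2\theta]$, noting
that both of its bounds increase with $\ell$. If $\ell(2\sin\theta)<h$, then
$\theta\le Be^{-\sigma^2/h}$. If $\ell(2\sin\theta)\ge h$, then
$\theta\ge(h/A)e^{-\sigma^2/h}$. Hence, for $0<h\le1$,
\begin{equation}\label{eq:m}
 \frac hA\,e^{-\sigma^2/h}\le m(h)\le B\,e^{-\sigma^2/h}.
\end{equation}
By l'H\^opital's rule, for $k=0,1$,
\begin{equation}\label{eq:Hopital}
 \int_0^Hh^ke^{-\sigma^2/h}\,\dd h\sim\sigma^{-2}H^{k+2}e^{-\sigma^2/H}
 \qquad\text{as }H\searrow0 .
\end{equation}
So there are constants $c,C\in(0,\infty)$ such that, for small $H>0$,
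\begin{equation}\label{eq:final}
 c\,H^3e^{-\sigma^2/H}\le F(H)-F(0)\le C\,H^2e^{-\sigma^2/H}.
\end{equation}
Since $\log H=o(1/H)$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

The upper bound is in \eqref{eq:final}. For the lower bound we improve on the use
of Jensen's inequality in \eqref{eq:Jensen}. Fix $\eps\in(0,2]$ and let $R,R',S$
and $\eta$ be as in Lemma \ref{lem:stat} and \eqref{eq:eta}. As $w_2$ is not
constant, $\kappa:=\E[w_2]\,\E[w_2^{-1}]>1$. Independence, stationarity and
$R'\ge S$ give
\[
 \E[S^{-1/2}]=\E[w_2^{-1}]\,\E[(R')^{1/2}]\ge\E[w_2^{-1}]\,\E[S^{1/2}]
 =\kappa\,\E[(R')^{-1/2}].
\]
Since $(R')^{-1/2}=S^{-1/2}e^{-\eta}\ge S^{-1/2}(1-\eta)$, it follows that
\[
 (\kappa-1)\,\E\big[\sqrt{\eps/S}\,\big]\le\kappa\,\E\big[\eta\sqrt{\eps/S}\,\big].
\]
By \eqref{eq:chain} we have $2\eta/A\le\eps/S\le B$, and so
\[
 \E[\sqrt\eta\,]\le D\,\ell,\qquad D:=\frac{\kappa}{\kappa-1}\sqrt{AB/2}.
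\]
Now $t\log t\ge-\sqrt t$ for all $t>0$, so the middle inequality of
\eqref{eq:Jensen} yields
\[
 \sigma^2\ge\ell\log\frac2{A\eps}-D\ell,\qquad\text{that is,}\qquad
 \eps\ge\frac{2e^{-D}}{A}\,e^{-\sigma^2/\ell}.
\]
Using this in place of the lower bound in \eqref{eq:bounds}, the argument for
\eqref{eq:m} gives $m(h)\ge A^{-1}e^{-D}e^{-\sigma^2/h}$. We conclude by
\eqref{eq:layer} and \eqref{eq:Hopital} with $k=0$. \qed

\end{document}
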